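\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\No}{N}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
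\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\exend}{\hfill $\Diamond$}

\begin{document}

\title[On $k$-free integers in number fields]{On $k$-free integers in
  number fields:\\[2mm] stabiliser and symmetries without a sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  The $k$-free integers of an algebraic number field are preserved by
  field automorphisms and by multiplication with units. That these
  maps generate all linear symmetries is a theorem of Baake, Bustos
  and Nickel for cyclotomic fields, and of Gundlach and Kl\"{u}ners in
  general. Both proofs rest on density estimates. Here, we give a
  short algebraic proof for all number fields. The sieve is replaced
  by an exchange of prime factors within their ray classes, and the
  symmetry is then read off from characteristic polynomials. The same
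  two steps determine the centraliser and the normaliser of the
  associated shift space.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The number $8=2\cdot 2\cdot 2$ is not square-free, but it is easy to
make it so without leaving its residue class modulo $5$. One exchanges
two of its factors for other primes that are congruent to $2$, and
arrives at $2\cdot 7\cdot 17$. This works for any modulus $m$ and any
positive integer coprime to $m$, provided that each prime factor lies
in a class with infinitely many primes. Dirichlet's theorem is not
needed to meet this proviso. As there are only finitely many classes,
only finitely many primes can violate it, and they can be avoided by
starting from another member of the same class. Our purpose is to show
that this observation can replace all the counting that has so far
been used to find the symmetries of power-free integers.

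Let $K$ be a number field of degree $d$ with ring of integers $\cO$,
and let $k\geqslant 2$. The set $V_k$ of \emph{$k$-free} integers
consists of the elements of $\cO$ that lie in the $k$-th power of no
prime ideal. Its \emph{stabiliser} is the monoid of $\ZZ$-linear
bijections $A$ of $\cO$ with $A(V_k)\subseteq V_k$, and the result in
question reads
\begin{equation}\label{eq:stab}
   \stab (V_k) \, = \, \cO^{\times} \rtimes \Aut^{}_{\QQ}(K) .
\end{equation}
The interest in it comes from dynamics. The translates of $V_k$
generate a shift space $\XX_k$. In its group of homeomorphisms, the
centraliser and the normaliser of the translations are
\begin{equation}\label{eq:groups}
   \cS (\XX_k) \, \simeq \, \cO \quad\text{and}\quad
   \cR (\XX_k) \, \simeq \, \cO \rtimes
   \bigl( \cO^{\times} \rtimes \Aut^{}_{\QQ}(K) \bigr).
\end{equation}

For $K=\QQ$, the centraliser was found by Mentzen \cite{Mentzen}, whose
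argument was carried over to higher dimensions in \cite{BBHLN}. Several
quadratic fields were treated in \cite{BBHLN}, and all of them in
\cite{BBN}. The cyclotomic case is due to Baake, Bustos and Nickel
\cite[Thms.~5.9 and 6.2]{Cyclo}. They use a density argument to find
square-free numbers $\xi-a$, with $\xi$ a root of unity and $a\in\ZZ$,
and then run several inductions based on Mann's theorem on vanishing
sums of roots of unity. They also remark that they see no mainly
algebraic argument for more general fields.

Gundlach and Kl\"{u}ners \cite[Thms.~1.1 and 1.3]{GK} established
\eqref{eq:stab} and \eqref{eq:groups} for all number fields, and theirs
is the simplest earlier proof that we know. They first derive a
local-global principle for $k$-free integers from a sieve, with a tail
estimate that uses lattice point counting and Minkowski's second
theorem. They then analyse the resulting local conditions at
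completely split primes, via a classification of the linear maps of
$\FF_p^{\,d}$ that preserve the vectors without a zero coordinate.

We keep their division into two steps, but replace both arguments. The
local-global principle follows from the above exchange of prime
factors, carried out in ray classes (Lemma~\ref{lem:exchange}). A
single congruence then shows that $A(x)/A(1)$ is a conjugate of $x$ for
every $x$, which identifies $A$ without any classification of local
maps (Proposition~\ref{prop:rigid}). No estimate occurs, and the
deepest input is the finiteness of the class number. For
\eqref{eq:groups}, we also dispense with the heredity of $\XX_k$ and
with its description as the space of all admissible sets, which is the
other place where the earlier proofs need a sieve.

Section~\ref{sec:prelim} fixes the notation and recalls two classical
facts. The stabiliser is determined in Section~\ref{sec:stab}, which
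leads to Theorem~\ref{thm:stab}. The dynamical statement,
Theorem~\ref{thm:norm}, follows in Section~\ref{sec:groups}.

\section{Preliminaries and classical facts}\label{sec:prelim}

Throughout, $K\subset\CC$ and $k\geqslant 2$ are fixed. Prime ideals
are non-zero, and $p$ denotes the rational prime below the prime ideal
$\fp$. The field norm is $\No(x)=\prod_{\sigma}\sigma(x)$, where
$\sigma$ runs through the $d$ embeddings of $K$ into $\CC$. For
$x\in\cO$, one has $p\mid\No(x)$ if and only if $x$ lies in some prime
ideal above $p$. Only finitely many $p$ are ramified. We write
$M_{\varepsilon}$ for the multiplication by $\varepsilon$.

Let $\fm$ be a non-zero ideal of $\cO$. Two non-zero ideals
$\fa,\fb\subseteq\cO$ coprime to $\fm$ belong to the same \emph{ray
  class} modulo $\fm$ if $\fb=(\alpha/\beta)\,\fa$ for some non-zero
$\alpha,\beta\in\cO$ with $\alpha\equiv\beta\equiv 1\bmod\fm$. Each of
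the finitely many ideal classes contains at most
$\card\bigl((\cO/\fm)^{\times}\bigr)$ ray classes
\cite[Ch.~VI, \S 1]{Lang}, which gives the following.

\begin{fact}\label{fact:ray}
  There are only finitely many ray classes modulo\/ $\fm$. \qed
\end{fact}

We also need the infinitude of the prime ideals of degree $1$. For
completeness, we include the standard Euclid-type proof, which goes
back to Schur \cite{Schur}.

\begin{fact}\label{fact:degree}
  For infinitely many prime ideals\/ $\fp$, the map\/
  $\ZZ\to\cO/\fp^k$ is surjective.
\end{fact}

\begin{proof}
  Write $K=\QQ(\theta)$ with $0\ne\theta\in\cO$, let $g$ be the minimal
  polynomial of $\theta$, and set $c=g(0)$. The integers $g(c\,m!)/c$
  are congruent to $1$ modulo $m!$ and unbounded as $m\to\infty$. So,
  infinitely many primes $p$ divide some value $g(s)=\No(s-\theta)$
  with $s\in\ZZ$, and then $\theta\equiv s\bmod\fp$ for some $\fp$
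  above $p$. Discard the $p$ that ramify or divide
  $[\cO:\ZZ[\theta]]$. For the others, $\cO/\fp=\FF_p$ and
  $\fp^k\cap\ZZ=p^k\ZZ$, so both $\cO/\fp^k$ and the image of $\ZZ$
  have $p^k$ elements.
\end{proof}

\section{The stabiliser of $k$-free integers in number
  fields}\label{sec:stab}

Our first step is a Chinese remainder theorem with $k$-free solutions.
The statement is a special case of \cite[Thm.~3.2]{GK}, where it is
proved by sieving.

\begin{lemma}\label{lem:exchange}
  Let\/ $S$ be a finite set of prime ideals, and let\/
  $z_{\fp}\in\cO\setminus\fp^k$ for each\/ $\fp\in S$. Then, there is
  some\/ $y\in V_k$ with
\begin{equation}\label{eq:system}
    y \, \equiv \, z_{\fp} \bmod \fp^k
    \quad\text{for all\/ } \fp\in S .
\end{equation}
  In particular, if\/ $p$ is unramified and\/ $p\nmid\No(z)$, the
  class\/ $z+p^k\cO$ meets\/ $V_k$.
\end{lemma}

\begin{proof}
  Set $\fm=\prod_{\fp\in S}\fp^k$, and call a prime ideal $\fq\notin S$
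  \emph{rare} if its ray class modulo $\fm$ contains only finitely many
  prime ideals. By Fact~\ref{fact:ray}, at most finitely many prime
  ideals are rare. The ordinary Chinese remainder theorem thus provides
  a solution $x\ne 0$ of \eqref{eq:system} that lies in no rare prime
  ideal. Write
\[
    (x) \, = \, \fd \, \fq^{}_1 \cdots \fq^{}_r ,
\]
  where $\fd$ collects the prime factors from $S$, all of which have
  exponent less than $k$, and the $\fq_i\notin S$ are prime ideals,
  possibly with repetitions.

  As no $\fq_i$ is rare, there are \emph{distinct} prime ideals
  $\fq'_1,\ldots,\fq'_r\notin S$ with $\fq'_i$ in the ray class of
  $\fq^{}_i$. Then, $\fd\,\fq'_1\cdots\fq'_r$ is generated by an element
  $y=\alpha x/\beta$ with $\alpha\equiv\beta\equiv 1\bmod\fm$. This
  factorisation shows that $y\in V_k$, and we have
  $y\equiv\beta y=\alpha x\equiv x\bmod\fm$.

  For the last claim, let $S$ consist of the prime ideals above $p$, so
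  that $\fm=p^k\cO$, and take all $z_{\fp}$ equal to $z$.
\end{proof}

The second step recognises a linear map from one divisibility
condition.

\begin{prop}\label{prop:rigid}
  Let\/ $A\colon\cO\to\cO$ be\/ $\ZZ$-linear. Suppose that, for all but
  finitely many prime ideals\/ $\fp$, every\/ $z\in\cO$ satisfies
\begin{equation}\label{eq:local}
    A(z)\in\fp^k \quad\Longrightarrow\quad p \mid \No(z) .
\end{equation}
  Then, $A=M_{\varepsilon}\circ\sigma$ with\/ $\varepsilon=A(1)$ and
  some\/ $\sigma\in\Aut^{}_{\QQ}(K)$.
\end{prop}

\begin{proof}
  Taking $z=1$ shows that $\varepsilon\ne 0$. Fix $x\in\cO$. Its
  homogenised characteristic polynomial,
  $F(X,Y)=\prod_{\sigma}\bigl(X-\sigma(x)Y\bigr)$, has coefficients in
  $\ZZ$, whence
\[
    P(x) \, \defeq \prod_{\sigma}
    \bigl( A(x)-\varepsilon\,\sigma(x) \bigr)
    \, = \, F\bigl(A(x),\varepsilon\bigr) \, \in \, \cO .
\]
  Let $\fp$ be a prime ideal from Fact~\ref{fact:degree} that satisfies
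  \eqref{eq:local} and does not contain $\varepsilon$. Then, there is a
  $t\in\ZZ$ with $A(x)\equiv t\varepsilon\bmod\fp^k$. This means that
  $A(t-x)\in\fp^k$, so $p\mid\No(t-x)$ and
\[
    P(x) \, \equiv \, F(t\varepsilon,\varepsilon)
    \, = \, \varepsilon^d \No(t-x) \, \equiv \, 0 \bmod \fp .
\]
  Since there are infinitely many such $\fp$, we get $P(x)=0$.

  With respect to a $\ZZ$-basis of $\cO$, the function $P$ is a product
  of complex linear forms. As it vanishes on all of $\ZZ^d$, it is the
  zero polynomial, and one of the forms is zero. So, a single embedding
  $\sigma$ satisfies $A(x)=\varepsilon\,\sigma(x)$ for all $x\in\cO$.
  In particular, $\sigma(K)\subseteq K$, and $\sigma$ is an
  automorphism.
\end{proof}

The two steps combine to give the stabiliser. We need not assume that
$A$ is bijective.

\begin{theorem}\label{thm:stab}
  Let\/ $K$ be a number field and\/ $k\geqslant 2$. A\/ $\ZZ$-linear
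  map\/ $A\colon\cO\to\cO$ satisfies\/ $A(V_k)\subseteq V_k$ if and only
  if\/ $A=M_{\varepsilon}\circ\sigma$ with\/
  $\varepsilon\in\cO^{\times}$ and\/ $\sigma\in\Aut^{}_{\QQ}(K)$, and
  then\/ $A(V_k)=V_k$. Consequently, $\stab(V_k)$ is the group\/
  $\cO^{\times}\rtimes\Aut^{}_{\QQ}(K)$. For a cyclotomic field\/
  $K=\QQ(\xi_n)$, this reads
\[
    \stab (V_k) \, = \, \ZZ[\xi_n]^{\times} \rtimes
    \Gal \bigl( \QQ(\xi_n)/\QQ \bigr).
\]
\end{theorem}

\begin{proof}
  Automorphisms permute the prime ideals, and units do not change
  principal ideals, so all maps of the stated form send $V_k$ onto
  itself.

  Conversely, let $A(V_k)\subseteq V_k$, and let $\fp$ lie above an
  unramified prime $p$. If $p\nmid\No(z)$, Lemma~\ref{lem:exchange}
  gives some $y\in V_k$ in $z+p^k\cO$. By linearity,
  $A(z)\equiv A(y)\not\equiv 0\bmod\fp^k$. This proves
  \eqref{eq:local}, so $A=M_{\varepsilon}\circ\sigma$ by
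  Proposition~\ref{prop:rigid}. Now, $\varepsilon V_k=A(V_k)\subseteq V_k$
  and $1\in V_k$ imply $\varepsilon^k\in V_k$, which forces
  $\varepsilon$ to be a unit.

  Finally, $A$ determines $\varepsilon$ and $\sigma$, and
  $\sigma\circ M_{\varepsilon}\circ\sigma^{-1}=M_{\sigma(\varepsilon)}$
  gives the semi-direct product.
\end{proof}

\begin{remark}
  Lemma~\ref{lem:exchange} exploits the principle that a class group is
  still generated by its prime ideals when finitely many are left out.
  This is standard for Dedekind domains; compare \cite{Claborn}. The
  use of primes of degree $1$, modulo which every element is a scalar,
  was singled out by Seguin \cite[Prop.~2.1]{Seguin}, following
  \cite{GK}.

  The idea of testing $A$ on $t-x$, and of turning infinitely many
  congruences into an identity, appears in \cite[Lemma~5.4]{Cyclo} for
  roots of unity $x$. There, the test elements themselves are required
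  to be square-free, which leads to the much harder problem of
  square-free values of cyclotomic polynomials. Above, we only need a
  $k$-free element somewhere in the same class modulo $p^k$. This lets
  us treat every $x\in\cO$, so that linear algebra can replace the
  inductions over roots of unity. \exend
\end{remark}

\section{Extended symmetries of the shift space}\label{sec:groups}

We identify subsets of $\cO$ with elements of $\{0,1\}^{\cO}$, equipped
with the product topology, and set
\[
    \XX_k \, \defeq \, \overline{\{ t+V_k : t\in\cO \}} .
\]
After the choice of a $\ZZ$-basis of $\cO$, this is the $\ZZ^d$-shift
of \cite{Cyclo}. Let $\cS(\XX_k)$ and $\cR(\XX_k)$ be the centraliser
and the normaliser of the translations in the group of all
homeomorphisms of $\XX_k$.

Each $U\in\XX_k$ is \emph{admissible}, meaning that it misses at least
one class modulo $\fp^k$ for every $\fp$. Indeed, meeting all classes
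modulo $\fp^k$ is an open condition that no translate of $V_k$
satisfies. Apart from this, we only need to know that $V_k$ has many
isolated points.

\begin{lemma}\label{lem:isolated}
  Let\/ $B\subset\cO$ be finite, with\/ $0\in B$. In
  Lemma~\textnormal{\ref{lem:exchange}}, one can choose\/ $y$ such
  that\/ $(V_k-y)\cap B=\{0\}$.
\end{lemma}

\begin{proof}
  For the non-zero $b\in B$, choose distinct prime ideals
  $\fq_b\notin S$ with $b\notin\fq_b$, and add the congruences
  $y\equiv -b\bmod\fq_b^k$ to \eqref{eq:system}.
  Lemma~\ref{lem:exchange} still applies, and $y+b\notin V_k$ for these
  $b$.
\end{proof}

It follows that $\XX_k$ contains $\{0\}$, hence all singletons and
their limit $\varnothing$. In particular, the translations act
faithfully. Conjugation by an element $H\in\cR(\XX_k)$ thus defines a
$\ZZ$-linear bijection $A$ of $\cO$, the \emph{linear part} of $H$,
such that
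\[
    H(t+U) \, = \, A(t)+H(U)
    \quad\text{for all $t\in\cO$ and $U\in\XX_k$.}
\]
The set $H(\varnothing)$ is translation invariant and admissible, hence
empty, and so $H(\{0\})\ne\varnothing$. Composing $H$ with a
translation, which does not change $A$, we can therefore achieve
$0\in H(\{0\})$. We then call $H$ \emph{centred}.

\begin{lemma}\label{lem:image}
  Let\/ $H\in\cR(\XX_k)$ be centred, with linear part\/ $A$. In
  Lemma~\textnormal{\ref{lem:exchange}}, one can choose\/ $y$ such
  that\/ $A(y)\in H(V_k)$.
\end{lemma}

\begin{proof}
  By the continuity of $H$ at $\{0\}$, there is a finite set $B\ni 0$
  such that $0\in H(U)$ for all $U\in\XX_k$ with $U\cap B=\{0\}$. For
  $y$ from Lemma~\ref{lem:isolated}, we get
  $0\in H(V_k-y)=H(V_k)-A(y)$.
\end{proof}

For the centraliser, we follow Mentzen's strategy \cite{Mentzen,BBHLN}
of deducing $H(U)\subseteq U$ from admissibility. The isolated points
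of $V_k$ take the place of the sparse sets that are usually constructed
for this purpose.

\begin{prop}\label{prop:cent}
  Every element of\/ $\cS(\XX_k)$ is a translation.
\end{prop}

\begin{proof}
  Let $H\in\cS(\XX_k)$, so its linear part is the identity. We may
  assume that $H$ is centred. By Lemma~\ref{lem:image} with
  $S=\{\fp\}$, the set $H(V_k)$ meets every non-zero class modulo
  $\fp^k$. Being admissible, it must miss $\fp^k$. As $\fp$ is
  arbitrary, we have $H(V_k)\subseteq V_k$.

  The condition $H(U)\subseteq U$ is closed and translation invariant,
  so it holds for all $U\in\XX_k$. In particular, $H(\{0\})=\{0\}$.
  Then, $H^{-1}$ is centred as well, and the same argument applies to
  it. This gives $U=H^{-1}(H(U))\subseteq H(U)\subseteq U$, so $H$ is
  the identity.
\end{proof}

The normaliser now follows from a second application of
Proposition~\ref{prop:rigid}.

\begin{theorem}\label{thm:norm}
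  Let\/ $K$ be a number field of degree\/ $d$, and let\/
  $k\geqslant 2$. Then, $\cR(\XX_k)$ consists of the maps\/
  $U\mapsto t+\varepsilon\,\sigma(U)$ with\/ $t\in\cO$,
  $\varepsilon\in\cO^{\times}$ and\/ $\sigma\in\Aut^{}_{\QQ}(K)$, and one
  has
\[
    \cS(\XX_k) \, \simeq \, \ZZ^d \quad\text{and}\quad
    \cR(\XX_k) \, \simeq \, \cS(\XX_k) \rtimes
    \bigl( \cO^{\times}\rtimes\Aut^{}_{\QQ}(K) \bigr).
\]
\end{theorem}

\begin{proof}
  The listed maps are homeomorphisms of $\{0,1\}^{\cO}$ that permute
  the translates of $V_k$ and normalise the translations. So, they
  define elements of $\cR(\XX_k)$, which are distinguished by their
  action on singletons. It remains to show that there are no others.

  Let $H\in\cR(\XX_k)$ be centred, with linear part $A$. We claim that
  \eqref{eq:local} holds whenever $p>d$ is unramified. Suppose instead
  that $A(z)\in\fp^k$ and $p\nmid\No(z)$, and let $w\in\cO$ be
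  arbitrary. As a polynomial in $j$, the norm $\No(w+jz)$ has integer
  coefficients, degree $d<p$ and leading coefficient $\No(z)$. Hence,
  $p\nmid\No(w+jz)$ for some $j\in\ZZ$. Lemma~\ref{lem:image} now gives
  some $y\in w+jz+p^k\cO$ with $A(y)\in H(V_k)$, where
\[
    A(y) \, \equiv \, A(w)+jA(z) \, \equiv \, A(w) \bmod \fp^k .
\]
  Since $A$ is surjective, $H(V_k)$ meets every class modulo $\fp^k$.
  This contradicts admissibility and proves the claim.

  By Proposition~\ref{prop:rigid}, we have
  $A=M_{\varepsilon}\circ\sigma$, and $\varepsilon$ is a unit because $A$
  is surjective. The map $U\mapsto A^{-1}(H(U))$ then belongs to
  $\cS(\XX_k)$, and is a translation by Proposition~\ref{prop:cent}.
\end{proof}

The exchange of prime factors produces one $k$-free number at a time.
It says nothing about the density of $V_k$, or about several prescribed
translates being $k$-free simultaneously. It is thus no substitute for
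the sieve in the results of \cite{Cyclo} on entropy and spectrum, and
we have not addressed the factor maps and general sieves studied in
\cite{GK}.

\end{document}
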